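\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Phic}{\Phi_{\mathrm c}(\overline\Omega)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
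\DeclareMathOperator{\ch}{ch}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Traces of Sobolev functions with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundary values of generalized Orlicz--Sobolev functions in a Lipschitz
domain by an explicit modular. Only the conditions (A0) and (A1) are needed, so the result
applies to double phase energies, variable exponents which reach $1$, and non-doubling growth.
The proof is based on one non-linear extension operator which is optimal, up to a constant,
for all these energies simultaneously. We also determine when the extension can be made linear
for the variable exponent and double phase energies.
\end{abstract}

\maketitle

\section{Introduction}

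In a variational problem, a function $f:\partial\Omega\to\R$ can serve as boundary data only if
it has an extension of finite energy. For the $p$-Dirichlet energy in a Lipschitz domain
$\Omega\subset\Rn$, these functions were identified by Gagliardo \cite{Gag57}.
When $1<p<\infty$, they are characterized by
\begin{equation}\label{eq:gagliardo}
\int_{\partial\Omega}\int_{\partial\Omega}\Big(\frac{|f(x)-f(y)|}{|x-y|}\Big)^p\,
\frac{d\sigma(x)\,d\sigma(y)}{|x-y|^{n-2}}<\infty,
\end{equation}
and an extension is obtained by averaging. When $p=1$, every integrable function is a trace, so
\eqref{eq:gagliardo} is no longer necessary. Moreover, Peetre \cite{Pee79} proved that there is no
bounded linear extension operator in this case.

Lacroix \cite{Lac74} generalized \eqref{eq:gagliardo} to Orlicz--Sobolev spaces under doubling
assumptions, and Ka\l amajska and Krbec \cite{KalK13} obtained trace embeddings for more general
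growth. Diening and H\"ast\"o \cite{DieH07} described the traces for the variable exponent energy
$t^{p(x)}$ when $p$ is $\log$-H\"older continuous and bounded away from $1$ and $\infty$.
At the end-point $p=1$, Tyulenev \cite{Tyu15,Tyu_pp} solved the problem for $A_1$-weights by a
non-linear algorithm adapted to the weight, and gave sufficient conditions for linear extension.
Another non-linear extension was recently used for $W^{1,p}\cap L^q$ by Denk, Gmeineder and
Stephan \cite{DenGS_pp}.

For the double phase energy $t^p+a(x)t^q$, embeddings of the traces into Lebesgue-type spaces
have been studied (see \cite{HoW23} and its references). However, we are not aware of a description of
the trace space for this energy, nor for variable exponents which reach $1$. In the latter
case, and for $t+a(x)t^q$, a description has to reduce to $L^1$ in one part of the boundary and
to \eqref{eq:gagliardo} in another, and the first part can be an arbitrary closed set.

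In this article we solve the trace problem for every generalized Orlicz energy $\phi(x,t)$ which
satisfies the standard conditions (A0) and (A1). Neither $\phi$ nor its conjugate $\phi^*$ is assumed to
be doubling. For a cube $Q$, let
\[
\delta_f(Q):=\frac1{|Q|}\bigg(\min_{c\in\R}\int_{Q\cap\partial\Omega}|f-c|\,d\sigma
-\sum_{R\text{ child of }Q}\ \min_{c\in\R}\int_{R\cap\partial\Omega}|f-c|\,d\sigma\bigg).
\]
This number measures how much the best approximation of $f$ by constants improves when $Q$ is
subdivided. Our main result (Theorem~\ref{thm:main}) says that $f\in L^1(\partial\Omega)$ is the trace
of a function in $W^{1,\phi}(\Omega)$ if and only if
\[
\sum_{Q}|Q|\,\phi\big(x_Q,\lambda\,\delta_f(Q)\big)<\infty
\quad\text{for some }\lambda>0,
\]
with equivalence of norms. Here $Q$ runs over the cubes of finitely many dyadic grids and
$x_Q\in Q\cap\partial\Omega$. For $\phi(x,t)=t$ the sum telescopes and we recover $L^1$. If $\phi$ has
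lower growth rate greater than $1$, then the sum can be replaced by a double integral like
\eqref{eq:gagliardo}, built from $\min\{\phi(x,\cdot),\phi(y,\cdot)\}$ (Theorem~\ref{thm:double}).

The extension $\cE f$ that we use does not depend on $\phi$. It satisfies Gagliardo's
$L^1$-estimate in every boundary ball at once, with the oscillation of $f$ on the right-hand side.
In this respect it is related to the Varopoulos extensions of \cite{HytR18,MouZ_pp}, where
Carleson functionals of the gradient are controlled by stopping-time arguments. We pass from the
local $L^1$-estimates to other norms by duality. Following Eleuteri, Harjulehto and H\"ast\"o
\cite{EleHH22}, we test the derivative against a lower semicontinuous maximal function in the associate
space. Our maximal operator involves only Whitney cubes. It is therefore bounded also in $L^1$, which
is why no doubling is needed. The same extension is optimal in weighted and rearrangement invariant
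spaces, as well (Theorem~\ref{thm:universal}).

Finally, we study the counterpart of Peetre's theorem. For $t^{p(x)}$, a bounded linear extension
operator exists if and only if $p>1$ \emph{almost everywhere} on the boundary
(Theorem~\ref{thm:varexp}). For $t+a(x)t^q$, it exists if and only if $a>0$ \emph{everywhere} on the
boundary (Theorem~\ref{thm:dp}).

Definitions are collected in Section~\ref{sect:background} and the duality argument is
in Section~\ref{sect:auxiliary}. We construct $\cE$ in Section~\ref{sect:extension}, derive the
formulas for the trace norm in Section~\ref{sect:explicit} and consider linear operators in
Section~\ref{sect:linear}.

\section{Background}\label{sect:background}

\subsection*{Notation and terminology}

Let $\Omega\subset\Rn$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and surface
measure $\sigma$. Our assumptions are preserved by dilations, so we normalize $\diam\Omega=\frac18$.
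We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. The positive constants $c$ and $C$
may change from line to line and depend only on $\Omega$ and on the function space in question.
We abbreviate $\Omega(x,r):=\Omega\cap B(x,r)$ and $\Gamma(x,r):=\Gamma\cap B(x,r)$. Then
$\sigma(\Gamma(x,r))\approx r^{n-1}$ for $x\in\Gamma$ and $0<r\lesssim1$. The side-length of a cube $Q$ is $\ell(Q)$ and
the mean value of $v$ over $A$ is $\langle v\rangle_A$.

For $f\in L^1(\Gamma)$ and a Borel set $A\subset\Rn$, we define the \emph{oscillation}
\[
O_f(A):=\min_{c\in\R}\int_{A\cap\Gamma}|f-c|\,d\sigma .
\]
It is superadditive: $\sum_iO_f(A_i)\le O_f(A)$ for disjoint $A_i\subset A$.
The trace operator $\Tr:\BV(\Omega)\to L^1(\Gamma)$ is bounded and is determined by
\begin{equation}\label{eq:trace}
\lim_{r\to0^+}r^{-n}\int_{\Omega(x,r)}|v-\Tr v(x)|\,dz=0
\quad\text{for $\sigma$-a.e.\ }x\in\Gamma,
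\end{equation}
see \cite[Section~5.3]{EvaG92}. For $x\in\Gamma$ and $r>0$ we have
\begin{equation}\label{eq:localTrace}
O_{\Tr v}(B(x,r))\lesssim|Dv|(\Omega(x,Cr)).
\end{equation}
For small $r$ this follows from the trace and Poincar\'e inequalities in a half-ball by flattening and
scaling, and for other $r$ from the same inequalities in $\Omega$.

\subsection*{Cubes and cells}

Let $\cW$ be the Whitney decomposition of $\Omega$ into dyadic cubes with
$\diam W\le\dist(W,\Gamma)\le4\diam W$ \cite[Chapter~VI]{Ste70}. We write $\ell(W)=2^{-k(W)}$ and fix a point
$x_W\in\Gamma$ closest to $W$, so that $W\subset B(x_W,6\sqrt n\,\ell(W))$. Cubes which touch or coincide are
\emph{neighbors}, denoted $W\sim W'$; then $|k(W)-k(W')|\le2$. The cube $W^*:=\frac98W$ meets only
neighbors of $W$. Let $(\psi_W)$ be the usual smooth partition of unity subordinate to $(W^*)$.
If $u=\sum_Wb_W\psi_W$ with $b_W\in\R$, then
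\begin{equation}\label{eq:gradient}
\sup_W|\nabla u|\lesssim\frac1{\ell(W)}\sum_{W'\sim W}|b_W-b_{W'}|.
\end{equation}
For $v\in W^{1,1}(\Omega)$ and $W\sim W'$, the Poincar\'e inequality gives
\begin{equation}\label{eq:neighbors}
|\langle v\rangle_W-\langle v\rangle_{W'}|\lesssim\ell(W)^{1-n}\int_{W^*\cup(W')^*}|\nabla v|\,dz.
\end{equation}
A \emph{step function} is a non-negative function which is constant in the interior of every $W\in\cW$.

By David's construction \cite[Section~I.3.1]{DavS93}, there are partitions $\cS_k$, $k\ge0$, of $\Gamma$ into
measurable \emph{cells} and a number $\eta>0$ with the following properties: $\cS_0=\{\Gamma\}$, $\cS_{k+1}$ refines
$\cS_k$, and every $S\in\cS_k$ satisfies $\diam S\lesssim2^{-k}$, $\sigma(S)\approx2^{-k(n-1)}$ and
\begin{equation}\label{eq:thin}
\sigma\big(\{x\in S\mid\dist(x,\Gamma\setminus S)\le\tau2^{-k}\}\big)\lesssim\tau^\eta\sigma(S)
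\quad\text{for }\tau>0.
\end{equation}
Cells of different generations are regarded as distinct. The parent of $S$ is $\hat S$, and $S\prec T$ means
that $S$ is a strict descendant of $T$. By $S_W$ we denote the cell of generation $k(W)$ which contains $x_W$.
Each cell equals $S_W$ for a bounded number of cubes $W$.

The trace norm is defined using the $2^n$ dyadic grids
\[
\big\{2^{-k}\big([0,1)^n+m+(-1)^k\tau\big)\mid k\ge0,\ m\in\mathbb Z^n\big\},\qquad\tau\in\{0,\tfrac13\}^n.
\]
Let $\cD$ consist of those cubes of these grids which meet $\Gamma$. By the one-third trick,
every $\Gamma(x,r)$ with $x\in\Gamma$ lies in some $Q\in\cD$ with $\ell(Q)\approx\min\{r,1\}$.
We denote by $\ch^j(Q)$ the set of cubes in $\cD$ obtained by bisecting $Q$ $j$ times. It has
at most $C2^{j(n-1)}$ elements; in particular, $\sum_{Q\in\cD}|Q|\lesssim1$.
For each $Q\in\cD$ we fix a point $x_Q\in Q\cap\Gamma$ and a cube $W_Q\in\cW$ with
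$\ell(W_Q)\approx\ell(Q)$ and $W_Q\subset B(x_Q,C\ell(Q))$. The cubes $W_Q$ have bounded overlap.
No constant below depends on the choice of $x_Q$.

\subsection*{Generalized Orlicz spaces}

We refer to \cite{HarH19} for the material of this subsection. We write $\phi\in\Phic$ if
$\phi:\overline\Omega\times[0,\infty)\to[0,\infty]$ is a Borel function and, for every $x$, the function
$\phi(x,\cdot)$ is convex and left-continuous with $\phi(x,0)=\lim_{t\to0^+}\phi(x,t)=0$ and
$\lim_{t\to\infty}\phi(x,t)=\infty$. We consider three conditions:
\begin{itemize}
\item[(A0)] There is $\beta\in(0,1]$ with $\phi(x,\beta)\le1\le\phi(x,\frac1\beta)$ for all $x\in\overline\Omega$.
\item[(A1)] There is $\beta\in(0,1]$ with $\phi(x,\beta t)\le\phi(y,t)+1$ whenever $x,y\in\overline\Omega$ and
$\phi(y,t)\le|x-y|^{-n}$.
\item[(aInc)] There is $p>1$ with $\phi(x,\theta t)\lesssim\theta^p\phi(x,t)$ for all $x\in\overline\Omega$, $t\ge0$ and
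$\theta\in(0,1]$.
\end{itemize}
The different formulations of (A1) are compared in \cite{HarHJ_pp}. Conditions (A0) and (A1) hold for
$t^{p(x)}$ if $\frac1p$ is $\log$-H\"older continuous, and for $t^p+a(x)t^q$ if
$0\le a\in C^{0,\alpha}(\overline\Omega)$ and $1\le\frac qp\le1+\frac\alpha n$ \cite[Chapter~7]{HarH19}.

The space $L^\phi(\Omega)$ is given by the modular $\rho_\phi(g):=\int_\Omega\phi(z,|g|)\,dz$ and the norm
$\|g\|_\phi:=\inf\{\lambda>0\mid\rho_\phi(g/\lambda)\le1\}$. By convexity, $\rho_\phi(cg)\lesssim1$ implies
$\|g\|_\phi\lesssim1$; we use this for all our modulars without further mention.
The space $W^{1,\phi}(\Omega)$ consists of those $u\in W^{1,1}(\Omega)$ for which
$\|u\|_{1,\phi}:=\|u\|_\phi+\|\nabla u\|_\phi$ is finite. The \emph{trace space} $\Tr W^{1,\phi}$ has the norm
\[
\|f\|_{\Tr W^{1,\phi}}:=\inf\{\|u\|_{1,\phi}\mid\Tr u=f\}.
\]
The conjugate $\phi^*(x,s):=\sup_{t\ge0}(st-\phi(x,t))$ belongs to $\Phic$ and $\phi^{**}=\phi$. Under (A0),
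$L^\phi(\Omega)$ is a Banach function space in the sense of \cite{BenS88}, and its associate space is
$L^{\phi^*}(\Omega)$ with an equivalent norm.

\section{Auxiliary results}\label{sect:auxiliary}

\subsection*{Jensen's inequality}

We need the key estimate \cite[Theorem~4.3.2]{HarH19} for averages with respect to arbitrary measures.
This version has a short proof by conjugation.

\begin{lem}[Jensen's inequality]\label{lem:jensen}
Let $\phi\in\Phic$ satisfy \textup{(A0)} and \textup{(A1)}, and let $\psi\in\{\phi,\phi^*\}$ and $K\ge1$.
There exists $\gamma>0$ with the following property. Suppose that $x\in\overline\Omega$, $0<r\le K$,
$\nu$ is a measure on a set $A$ with $\nu(A)\le1$, and $y:A\to\overline\Omega$ and $g:A\to[0,\infty)$ are measurable
with $|y-x|\le Kr$. Then
\[
m:=\int_A\psi(y,g)\,d\nu\le Kr^{-n}
\quad\text{implies}\quad
\psi\Big(x,\gamma\int_Ag\,d\nu\Big)\le m+1.
\]
\end{lem}

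\begin{proof}
Let first $\psi=\phi^*$. Denote $s:=\int_Ag\,d\nu$ and $R:=(Kr)^{-n}$, and let $t_0\in(0,\infty)$ be the largest number with
$\phi(x,t_0)\le R$. For $t\le t_0$, Young's inequality and (A1) give
\[
\beta tg\le\phi(y,\beta t)+\phi^*(y,g)\le\phi(x,t)+1+\phi^*(y,g).
\]
Thus $\beta ts\le\phi(x,t)+1+m$. In particular, $\beta t_0s\le C_KR$ with $C_K:=1+K^{2n}+K^{n+1}$.
For $t>t_0$, convexity yields $\phi(x,t)\ge Rt/t_0\ge\beta st/C_K$. With $\gamma:=\beta/C_K$ we therefore have
$\gamma st-\phi(x,t)\le m+1$ for all $t\ge0$, which is the claim.

Choosing $\nu$ to be a Dirac measure, we see that $\phi^*$ satisfies (A1). Hence the same argument applies
with $\phi^*$ in place of $\phi$ and gives the claim for $\phi^{**}=\phi$.
\end{proof}

\begin{cor}\label{cor:poincare}
If $\phi\in\Phic$ satisfies \textup{(A0)} and \textup{(A1)}, then
$\|u\|_{1,\phi}\approx\|\Tr u\|_{L^1(\Gamma)}+\|\nabla u\|_\phi$ for all $u\in W^{1,1}(\Omega)$.
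\end{cor}

\begin{proof}
The Riesz potential estimate in a Lipschitz domain gives
\[
|u(z)-\langle u\rangle_\Omega|\lesssim\sum_{k\ge0}2^{-k}A_k(z),
\quad\text{where }A_k(z):=\frac1{|B(z,2^{-k})|}\int_{\Omega(z,2^{-k})}|\nabla u|\,dy.
\]
By Lemma~\ref{lem:jensen} and Fubini's Theorem, $\|A_k\|_\phi\lesssim\|\nabla u\|_\phi$. Hence
$\|u-\langle u\rangle_\Omega\|_\phi\lesssim\|\nabla u\|_\phi$. The claim follows, since
$\|\Tr u-\langle u\rangle_\Omega\|_{L^1(\Gamma)}\lesssim\|\nabla u\|_1$ and
$L^\infty(\Omega)\hookrightarrow L^\phi(\Omega)\hookrightarrow L^1(\Omega)$.
\end{proof}

\subsection*{Associate spaces and the Whitney maximal operator}

Let $X$ be a Banach function space on $\Omega$ with associate space $X'$. Recall that
$\|g\|_X=\sup\{\int_\Omega|gw|\,dz\mid\|w\|_{X'}\le1\}$. As in \cite[Definition~4.1]{EleHH22},
we set for $v\in\BV(\Omega)$
\[
V_X(v):=\sup\bigg\{\int_\Omega v\dive\xi\,dz\,\Big|\,\xi\in C^1_0(\Omega;\Rn),\ \big\||\xi|\big\|_{X'}\le1\bigg\}.
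\]
If $v\in W^{1,1}(\Omega)$, then $V_X(v)\le\|\nabla v\|_X$. For lower semicontinuous $g\in X'$ with $g\ge0$ we have
\begin{equation}\label{eq:holder}
\int_\Omega g\,d|Dv|\le\|g\|_{X'}V_X(v),
\end{equation}
cf.\ \cite[Lemma~5.1 and Theorem~5.2]{EleHH22}. Indeed, $g$ is the pointwise limit of functions
$\zeta\in C^1_0(\Omega)$ with $0\le\zeta\le g$, and $\int_\Omega\zeta\,d|Dv|$ is the supremum of
$\int_\Omega v\dive(\zeta\xi)\,dz$ over $\xi\in C^1_0(\Omega;\Rn)$ with $|\xi|\le1$.

\begin{defn}
For $\lambda\ge1$ and $w\in L^1(\Omega)$, the \emph{Whitney maximal function} is defined in $\Omega$ by
\[
N_\lambda w:=\sup_{W\in\cW}\langle|w|\rangle_W\,\chi_{B(x_W,\lambda\ell(W))}.
\]
We call $X$ \emph{admissible} if $N_\lambda$ is bounded in $X'$ for every $\lambda\ge1$.
\end{defn}

Note that $N_\lambda w$ is lower semicontinuous. Case (2) of the next result includes
$L^p$ with an $A_p$-weight, $1\le p<\infty$.

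\begin{prop}\label{prop:admissible}
The space $X$ is admissible in each of the following cases:
\begin{enumerate}
\item $X=L^\phi(\Omega)$, where $\phi\in\Phic$ satisfies \textup{(A0)} and \textup{(A1)};
\item the Hardy--Littlewood maximal operator $M$ is bounded in $X$ or in $X'$;
\item $X$ is rearrangement invariant.
\end{enumerate}
\end{prop}

\begin{proof}
Denote $B_W:=\Omega(x_W,\lambda\ell(W))$ and note that $|B_W|\lesssim|W|$. In case (1), let $\rho_{\phi^*}(w)\le1$.
By Lemma~\ref{lem:jensen} and left-continuity,
\[
\phi^*(z,\gamma N_\lambda w(z))\le1+\sum_{W}\chi_{B_W}(z)\fint_W\phi^*(y,|w|)\,dy.
\]
Integration over $\Omega$ gives $\rho_{\phi^*}(\gamma N_\lambda w)\lesssim1$.
Case (2) follows from $N_\lambda w\lesssim Mw$ and
\[
\int_\Omega|g|\,N_\lambda w\,dz\le\sum_W\langle|w|\rangle_W\int_{B_W}|g|\,dz\lesssim\int_\Omega|w|\,Mg\,dz.
\]
The choice $g=1$ shows that the sublinear operator $N_\lambda$ is bounded in $L^1$. Since it is also
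bounded in $L^\infty$, we obtain (3) by interpolation \cite[Chapter~3]{BenS88}.
\end{proof}

The following variant of Carleson's embedding argument converts local $L^1$-estimates into
estimates in every admissible space.

\begin{lem}[Comparison principle]\label{lem:comparison}
Let $h$ be a step function, $\mu$ a Borel measure in $\Omega$ and $\kappa\ge1$. Assume that
\[
\int_{\Omega(x,r)}h\,dz\le\mu(\Omega(x,\kappa r))\quad\text{for all }x\in\Gamma\text{ and }r>0.
\]
Then $\int_\Omega h\,|w|\,dz\le C(n,\kappa)\int_\Omega N_\lambda w\,d\mu$ for all $w\in L^1(\Omega)$, where $\lambda:=36\sqrt n\,\kappa$.
\end{lem}

\begin{proof}
For $t>0$, let $\cF_t:=\{W\in\cW\mid\langle|w|\rangle_W>t\}$ and $U:=\bigcup_{W\in\cF_t}B(x_W,\lambda\ell(W))$.
Then $U$ is open and bounded, and $U\cap\Omega=\{N_\lambda w>t\}$. Set $s(x):=\frac1{2\kappa}\dist(x,\Rn\setminus U)$.
By the $5r$-covering theorem, there are points $x_i\in\Gamma\cap U$ such that, with $s_i:=s(x_i)$, the balls
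$B(x_i,\frac{s_i}{10})$ are disjoint and the balls $B(x_i,\frac{s_i}2)$ cover $\Gamma\cap U$.
The balls $B(x_i,\kappa s_i)$ lie in $U$. Any two of them which intersect have comparable radii, so their
overlap is bounded.

If $W\in\cF_t$, then $x_W\in B(x_i,\frac{s_i}2)$ for some $i$, and
$\lambda\ell(W)\le\dist(x_W,\Rn\setminus U)\le3\kappa s_i$. Thus $6\sqrt n\,\ell(W)\le\frac{s_i}2$ and
$W\subset B(x_i,s_i)$. It follows that
\[
\sum_{W\in\cF_t}\int_Wh\,dz\le\sum_i\mu(\Omega(x_i,\kappa s_i))\le C(n,\kappa)\,\mu(\{N_\lambda w>t\}).
\]
We integrate this over $t\in(0,\infty)$. Since $h$ is a step function, the left-hand side gives
$\int_\Omega h\,|w|\,dz$.
\end{proof}

\section{A universal extension operator}\label{sect:extension}

The classical extension takes the value $\langle f\rangle_{S_W}$ in the cube $W$. It fails in $W^{1,1}$ because
these averages change too often. We instead penalize every change of value, as is done
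in the time-discretization of rate-independent evolutions.

\begin{defn}
Let $f\in L^1(\Gamma)$ and let $c_\Gamma$ be the smallest minimizer of $c\mapsto\int_\Gamma|f-c|\,d\sigma$.
For the other cells, we define $c_S$ recursively as the smallest minimizer of
\[
c\mapsto\int_S|f-c|\,d\sigma+\tfrac12\sigma(S)\,|c-c_{\hat S}|.
\]
Then we set $\cE f:=\sum_{W\in\cW}c_{S_W}\psi_W\in C^\infty(\Omega)$.
\end{defn}

\begin{lem}\label{lem:constants}
For every cell $T$ and every $c\in\R$,
\[
\sigma(T)\,|c_T-c|\le4\int_T|f-c|\,d\sigma
\quad\text{and}\quad
\sum_{S\prec T}\sigma(S)\,|c_S-c_{\hat S}|\le6\int_T|f-c|\,d\sigma.
\]
\end{lem}

\begin{proof}
By minimality and the triangle inequality,
\[
\int_T|f-c_T|\,d\sigma\le\int_T|f-c|\,d\sigma+\tfrac12\sigma(T)|c-c_T|
\le\tfrac32\int_T|f-c|\,d\sigma+\tfrac12\int_T|f-c_T|\,d\sigma.
\]
Hence $\int_T|f-c_T|\,d\sigma\le3\int_T|f-c|\,d\sigma$, and the first claim follows.
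Comparing $c_S$ with the competitor $c_{\hat S}$, we find that
\[
\tfrac12\sigma(S)|c_S-c_{\hat S}|\le\int_S|f-c_{\hat S}|\,d\sigma-\int_S|f-c_S|\,d\sigma.
\]
When we sum over finitely many generations of descendants of $T$, the right-hand side telescopes and
is at most $\int_T|f-c_T|\,d\sigma$. This gives the second claim.
\end{proof}

For $T\in\cS_j$, we define $\theta_T(W):=1$ if $k(W)\ge j$ and $x_W\in T$, and $\theta_T(W):=0$ otherwise.
The next lemma bounds the perimeter of the region $\{\theta_T=1\}$.

\begin{lem}\label{lem:perimeter}
For every cell $T$,
$\displaystyle\sum_{W\sim W'}\ell(W)^{n-1}|\theta_T(W)-\theta_T(W')|\lesssim\sigma(T)$.
\end{lem}

\begin{proof}
Let $T\in\cS_j$. By symmetry it suffices to consider pairs with $\theta_T(W)=1$ and $\theta_T(W')=0$.
Then $S_W\subset T$ and $\ell(W)^{n-1}\approx\sigma(S_W)$. So the pairs with $k(W)\in\{j,j+1\}$ contribute
at most $C\sigma(T)$. If $k(W)=k\ge j+2$, then $k(W')\ge j$ and hence $x_{W'}\notin T$. Thus every point of
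$S_W$ is within distance $C2^{-k}$ of $\Gamma\setminus T$. By \eqref{eq:thin}, these pairs contribute at most
$C2^{(j-k)\eta}\sigma(T)$, which is summable in $k$.
\end{proof}

\begin{prop}\label{prop:local}
Let $f\in L^1(\Gamma)$ and let $h_f$ be the step function with value $\sup_W|\nabla\cE f|$ in $W$.
Then $\cE f\in W^{1,1}(\Omega)$, $\Tr\cE f=f$ and
\[
\int_{\Omega(x,r)}h_f\,dz\lesssim O_f(B(x,Cr))\quad\text{for all }x\in\Gamma\text{ and }r>0.
\]
\end{prop}

\begin{proof}
Let $\cF$ consist of the Whitney cubes which meet $B(x,r)$ and of their neighbors. These have
side-length at most $4r$, so we can choose $j\ge0$ with $2^{-j}\le8r$ and $k(W)\ge j$ for all $W\in\cF$.
Let $\cT$ be the set of cells in $\cS_j$ which contain some $x_W$ with $W\in\cF$. They lie in a ball $B:=B(x,Cr)$.
For $c\in\R$ and $W\in\cF$, telescoping along the ancestors of $S_W$ gives
\[
c_{S_W}-c=\sum_{T\in\cT}\Big((c_T-c)\,\theta_T(W)+\sum_{S\prec T}(c_S-c_{\hat S})\,\theta_S(W)\Big).
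\]
By \eqref{eq:gradient} and Lemmas~\ref{lem:perimeter} and~\ref{lem:constants},
\[
\int_{\Omega(x,r)}h_f\,dz
\lesssim\sum_{T\in\cT}\Big(\sigma(T)|c_T-c|+\sum_{S\prec T}\sigma(S)|c_S-c_{\hat S}|\Big)
\le10\int_{B\cap\Gamma}|f-c|\,d\sigma.
\]
The claimed inequality follows when we minimize over $c$.

The first inequality of Lemma~\ref{lem:constants} also yields
\begin{equation}\label{eq:attains}
\int_{\Omega(x,r)}|\cE f-c|\,dz
\lesssim\sum_{W\in\cF}\ell(W)\int_{S_W}|f-c|\,d\sigma
\lesssim r\int_{B\cap\Gamma}|f-c|\,d\sigma.
\end{equation}
With $r=1$ the two estimates show that $\cE f\in W^{1,1}(\Omega)$. At a Lebesgue point $x$ of $f$ we choose
$c=f(x)$ in \eqref{eq:attains} and conclude from \eqref{eq:trace} that $\Tr\cE f=f$.
\end{proof}

We next introduce an explicit substitute for $|\nabla\cE f|$.

\begin{defn}
For $f\in L^1(\Gamma)$ and $Q\in\cD$, we set
\[
\delta_f(Q):=\frac1{|Q|}\Big(O_f(Q)-\sum_{R\in\ch^1(Q)}O_f(R)\Big)
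\quad\text{and}\quad
Gf:=\sum_{Q\in\cD}\delta_f(Q)\,\chi_{W_Q}.
\]
\end{defn}

By superadditivity $\delta_f\ge0$, so $Gf$ is a step function. Clearly $\delta_{\lambda f}=|\lambda|\delta_f$.
Approximating $f$ in $L^1(\Gamma)$ by continuous functions, we see that $\sum_{R\in\ch^j(Q)}O_f(R)\to0$ as
$j\to\infty$. Therefore
\begin{equation}\label{eq:telescope}
O_f(Q)=\sum_{j\ge0}\sum_{R\in\ch^j(Q)}|R|\,\delta_f(R).
\end{equation}

\begin{thm}\label{thm:universal}
If $X$ is admissible and $f\in L^1(\Gamma)$, then
\[
\|\nabla\cE f\|_X\approx\|Gf\|_X
\approx\inf_{\substack{v\in W^{1,1}(\Omega)\\\Tr v=f}}\|\nabla v\|_X
\approx\inf_{\substack{v\in\BV(\Omega)\\\Tr v=f}}V_X(v).
\]
\end{thm}

\begin{proof}
Let $x\in\Gamma$ and $r>0$. We apply \eqref{eq:telescope} to a cube $Q\supset\Gamma(x,r)$ with $\ell(Q)\lesssim r$
and obtain
\[
O_f(B(x,r))\lesssim\int_{\Omega(x,Cr)}Gf\,dz.
\]
By this and Proposition~\ref{prop:local}, we can use Lemma~\ref{lem:comparison} with $h=h_f$ and
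$d\mu=C\,Gf\,dz$. Since $X$ is admissible, it follows that
\[
\|\nabla\cE f\|_X\le\|h_f\|_X\lesssim\sup_{\|w\|_{X'}\le1}\int_\Omega Gf\,N_\lambda w\,dz\lesssim\|Gf\|_X.
\]

Let then $v\in\BV(\Omega)$ have trace $f$. If $W_Q$ meets $B(x,r)$, then $\ell(Q)\lesssim r$ and $Q\subset B(x,Cr)$.
In each grid, the maximal cubes with this property are disjoint. So \eqref{eq:telescope}, superadditivity and
\eqref{eq:localTrace} give
\[
\int_{\Omega(x,r)}Gf\,dz\lesssim O_f(B(x,Cr))\lesssim|Dv|(\Omega(x,Cr)).
\]
Now Lemma~\ref{lem:comparison} with $h=Gf$ and $\mu=C|Dv|$, together with \eqref{eq:holder}, implies that
\[
\|Gf\|_X\lesssim\sup_{\|w\|_{X'}\le1}\int_\Omega N_\lambda w\,d|Dv|\lesssim V_X(v).
\]
Finally, $\inf V_X(v)\le\inf\|\nabla v\|_X\le\|\nabla\cE f\|_X$, since $\cE f$ is a competitor.
\end{proof}

\section{Explicit expressions for the trace norm}\label{sect:explicit}

For $f\in L^1(\Gamma)$ we define
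\[
\rho_{\Gamma,\phi}(f):=\sum_{Q\in\cD}|Q|\,\phi(x_Q,\delta_f(Q))
\quad\text{and}\quad
[f]_\phi:=\inf\{\lambda>0\mid\rho_{\Gamma,\phi}(f/\lambda)\le1\}.
\]
We can now prove our main result. It shows in particular that the trace space depends only on the
values of $\phi$ on the boundary.

\begin{thm}\label{thm:main}
Let $\phi\in\Phic$ satisfy \textup{(A0)} and \textup{(A1)}. A function $f\in L^1(\Gamma)$ belongs to
$\Tr W^{1,\phi}$ if and only if $[f]_\phi<\infty$, and
\[
\|f\|_{\Tr W^{1,\phi}}\approx\|f\|_{L^1(\Gamma)}+[f]_\phi\approx\|\cE f\|_{1,\phi}.
\]
\end{thm}

\begin{proof}
By Corollary~\ref{cor:poincare}, Proposition~\ref{prop:admissible} and Theorem~\ref{thm:universal}, it
suffices to show that $[f]_\phi\approx\|Gf\|_\phi$. Let $\rho_\phi(Gf)\le1$. Since $\delta_f(Q)\le Gf$ in $W_Q$,
Lemma~\ref{lem:jensen} gives
\[
\phi(x_Q,\gamma\delta_f(Q))\le\fint_{W_Q}\phi(z,Gf)\,dz+1.
\]
We multiply by $|Q|$ and sum to obtain $\rho_{\Gamma,\phi}(\gamma f)\lesssim1$.
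Conversely, if $\rho_{\Gamma,\phi}(f)\le1$, then the same lemma with a Dirac measure gives
$\phi(z,\gamma\delta_f(Q))\le\phi(x_Q,\delta_f(Q))+1$ for $z\in W_Q$. By convexity and the bounded overlap of the
cubes $W_Q$, this implies that $\rho_\phi(c\,Gf)\lesssim1$.
\end{proof}

\begin{rem}
By the last equivalence in Theorem~\ref{thm:universal}, the space $\BV^\phi(\Omega)$ of \cite{EleHH22} has the
same traces as $W^{1,\phi}(\Omega)$.
\end{rem}

Away from linear growth, $\delta_f(Q)$ can be replaced by the larger number $o_f(Q):=O_f(Q)/|Q|$.
This leads to a counterpart of \eqref{eq:gagliardo}. We denote
\[
\tilde\rho_{\Gamma,\phi}(f):=\sum_{Q\in\cD}|Q|\,\phi(x_Q,o_f(Q))
\]
and
\[
I_\phi(f):=\int_\Gamma\int_\Gamma\ \min_{z\in\{x,y\}}\phi\Big(z,\frac{|f(x)-f(y)|}{|x-y|}\Big)\,
\frac{d\sigma(x)\,d\sigma(y)}{|x-y|^{n-2}}.
\]

\begin{thm}\label{thm:double}
Let $\phi\in\Phic$ satisfy \textup{(A0)}, \textup{(A1)} and \textup{(aInc)}. Then Theorem~\ref{thm:main}
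remains true if $\rho_{\Gamma,\phi}$ is replaced by $\tilde\rho_{\Gamma,\phi}$ or by $I_\phi$ in the definition of $[f]_\phi$.
\end{thm}

\begin{proof}
By homogeneity, it is enough to prove the following three implications.

Assume first that $\rho_{\Gamma,\phi}(f)\le1$. Fix $Q\in\cD$. For $R\in\ch^j(Q)$, $j\ge0$, set $\nu(\{R\}):=c2^{j/2-jn}$ and
$g(R):=2^{-j/2}\delta_f(R)$. For small $c$ the total mass of $\nu$ is at most $1$, and
$\int g\,d\nu=c\,o_f(Q)$ by \eqref{eq:telescope}. It follows from (aInc) that $m_Q:=\int\phi(x_R,g(R))\,d\nu(R)$ satisfies
\[
|Q|\,m_Q\lesssim\sum_{j\ge0}2^{-j(p-1)/2}\sum_{R\in\ch^j(Q)}|R|\,\phi(x_R,\delta_f(R)).
\]
Hence $\sum_Q|Q|\,m_Q\lesssim1$. In particular, Lemma~\ref{lem:jensen} applies and gives
$\phi(x_Q,c\,o_f(Q))\le m_Q+1$. Thus $\tilde\rho_{\Gamma,\phi}(cf)\lesssim1$.

Assume next that $\tilde\rho_{\Gamma,\phi}(f)\le1$. For $k\ge0$, let $f_k(x)$ be the mean of $f$ over $\Gamma(x,2^{-k})$, and set
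\[
g_k(x):=2^{kn}O_f(B(x,2^{1-k}))\quad\text{and}\quad H_k:=\sum_{j\ge0}2^{-j}g_{k+j}.
\]
If $|x-y|\le2^{-k}$, then $|f_{k+1}(x)-f_k(x)|+|f_k(x)-f_k(y)|\lesssim2^{-k}g_k(x)$. So for Lebesgue points with
$2^{-k-1}<|x-y|\le2^{-k}$ we have
\[
\frac{|f(x)-f(y)|}{|x-y|}\lesssim\max\{H_k(x),H_k(y)\}.
\]
We estimate the minimum in $I_\phi$ by choosing $z$ to be the point where this maximum is attained.
Writing $2^{-j}=2^{-j/2}2^{-j/2}$ and using convexity and (aInc), we obtain for $c>0$ that
\begin{align*}
I_\phi(cf)\lesssim\sum_k2^{-k}\int_\Gamma\phi(x,CcH_k)\,d\sigma
&\lesssim\sum_{k,j}2^{-k-j(1+p)/2}\int_\Gamma\phi(x,Ccg_{k+j})\,d\sigma\\
&\lesssim\sum_k2^{-k}\int_\Gamma\phi(x,Ccg_k)\,d\sigma.
\end{align*}
Furthermore, $g_k(x)\lesssim o_f(Q)$ for some $Q\in\cD$ with $x\in Q$ and $\ell(Q)\approx2^{-k}$. For small $c$,
Lemma~\ref{lem:jensen} gives $\phi(x,Ccg_k(x))\le\phi(x_Q,o_f(Q))+1$. As $\ell(Q)\sigma(Q\cap\Gamma)\lesssim|Q|$, we
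conclude that $I_\phi(cf)\lesssim1$.

Finally, assume that $I_\phi(f)\le1$. Denote the minimum in $I_\phi(f)$ by $\Psi(x,y)$ and let $z(x,y)\in\{x,y\}$ be a
measurable choice of point where it is attained. For $Q\in\cD$, let $r:=2\sqrt n\,\ell(Q)$ and $\Delta:=\Gamma(x_Q,r)$. Then
\[
\delta_f(Q)\le o_f(Q)\lesssim\fint_\Delta\fint_\Delta\frac{|f(x)-f(y)|}{2r}\,d\sigma\,d\sigma.
\]
Let $m_Q$ be the mean of $\phi\big(z(x,y),\frac{|f(x)-f(y)|}{2r}\big)$ over $\Delta\times\Delta$. By convexity,
\[
|Q|\,m_Q\lesssim\int_\Delta\int_\Delta\Big(\frac{|x-y|}r\Big)^{n-1}\frac{\Psi(x,y)}{|x-y|^{n-2}}\,d\sigma\,d\sigma.
\]
Summing a geometric series for each pair $(x,y)$, we find that $\sum_Q|Q|\,m_Q\lesssim1$. So
Lemma~\ref{lem:jensen} gives $\phi(x_Q,c\,\delta_f(Q))\le m_Q+1$, and hence $\rho_{\Gamma,\phi}(cf)\lesssim1$.
\end{proof}

\begin{cor}\label{cor:dp}
Let $\phi(x,t):=t^p+a(x)t^q$, where $0\le a\in C^{0,\alpha}(\overline\Omega)$ and $1<p\le q\le p(1+\frac\alpha n)$.
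Then $f\in L^1(\Gamma)$ belongs to $\Tr W^{1,\phi}$ if and only if
\[
\int_\Gamma\int_\Gamma\frac{|f(x)-f(y)|^p}{|x-y|^{n-2+p}}
+\min\{a(x),a(y)\}\frac{|f(x)-f(y)|^q}{|x-y|^{n-2+q}}\,d\sigma(x)\,d\sigma(y)<\infty.
\]
\end{cor}

The minimum cannot be replaced by $a(x)$. Indeed, for $p$ close to $1$ we may have $q>p\frac{n-1}{n-p}$.
If $a$ vanishes near $x_0\in\Gamma$ but not on all of $\Gamma$, then there are traces supported near $x_0$ which are not in
$L^q(\Gamma)$, and for them the integral with $a(x)$ diverges. The next example shows that the
upper bound for $q$ is sharp.

\begin{eg}
Let $p>1$, $\alpha\in(0,1]$, $q>p(1+\frac\alpha n)$ and $a:=\dist(\cdot,\Gamma)^\alpha$. If the conclusion of
Corollary~\ref{cor:dp} held, then $\Tr W^{1,\phi}=\Tr W^{1,p}$, with equivalent norms by the open mapping theorem.
For $x_0\in\Gamma$ and small $r$, the function $f(x):=\max\{r-|x-x_0|,0\}$ would then have an extension $v$ with
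$\|\nabla v\|_p+\|a^{1/q}\nabla v\|_q\lesssim r^{n/p}$. We use \eqref{eq:localTrace} and apply H\"older's inequality
separately in $\{\dist(\cdot,\Gamma)<\epsilon r\}$ and in its complement:
\[
r^n\lesssim O_f(B(x_0,Cr))\lesssim\int_{\Omega(x_0,Cr)}|\nabla v|\,dz
\lesssim r^n\Big(\epsilon^{1-\frac1p}+\epsilon^{-\frac\alpha q}r^{\frac np-\frac{n+\alpha}q}\Big).
\]
Letting first $r\to0^+$ and then $\epsilon\to0^+$, we reach a contradiction.
\end{eg}

\section{Linear extension operators}\label{sect:linear}

We say that $\phi$ \emph{admits linear extension} if $\Tr:W^{1,\phi}(\Omega)\to\Tr W^{1,\phi}$ has a bounded
linear right inverse. We start with a local form of Peetre's theorem. The idea of factoring through $\ell^1$ is due to
Pe\l czy\'nski and Wojciechowski \cite{PelW02}.

\begin{lem}\label{lem:peetre}
If $F\subset\Gamma$ has positive measure, then there is no bounded linear operator
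$R:L^1(F)\to W^{1,1}(\Omega)$ with $\Tr Rf=f$ in $F$.
\end{lem}

\begin{proof}
Fix $W_0\in\cW$. For $v\in W^{1,1}(\Omega)$, let $Jv$ be the sequence consisting of $\langle v\rangle_{W_0}$ and the numbers
$\ell(W)^{n-1}(\langle v\rangle_W-\langle v\rangle_{W'})$ with $W\sim W'$. By \eqref{eq:neighbors},
$J:W^{1,1}(\Omega)\to\ell^1$ is bounded. By \eqref{eq:gradient} and the Poincar\'e inequality, the function
$u:=\sum_W\langle v\rangle_W\psi_W$ satisfies $\|u\|_{W^{1,1}}\lesssim\|Jv\|_{\ell^1}$ and
\[
r^{-n}\int_{\Omega(x,r)}|u-v|\,dz\lesssim r^{1-n}\int_{\Omega(x,Cr)}|\nabla v|\,dz.
\]
The right-hand side tends to $0$ with $r$ for $\sigma$-a.e.\ $x\in\Gamma$ \cite[Section~2.4.3]{EvaG92}.
Thus $\Tr u=\Tr v$ and $\|\Tr v\|_{L^1(\Gamma)}\lesssim\|Jv\|_{\ell^1}$. If $R$ existed, then $JR$ would embed $L^1(F)$
isomorphically in $\ell^1$. This is impossible, since $\ell^1$ has the Schur property and $L^1(F)$ does not.
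\end{proof}

The next result involves the recession function $\phi'_\infty(x):=\lim_{t\to\infty}\phi(x,t)/t$.

\begin{prop}\label{prop:linear}
Let $\phi\in\Phic$ satisfy \textup{(A0)} and \textup{(A1)}.
\begin{enumerate}
\item If $\phi$ satisfies \textup{(aInc)}, then it admits linear extension.
\item If $\phi$ admits linear extension, then $\phi'_\infty=\infty$ almost everywhere on $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we use $u:=\sum_W\langle f\rangle_{S_W}\psi_W$. By \eqref{eq:gradient}, $\sup_W|\nabla u|\lesssim o_f(Q)$ for some
$Q\in\cD$ with $x_W\in Q$ and $\ell(Q)\approx\ell(W)$. If $\tilde\rho_{\Gamma,\phi}(f)\le1$, then
Lemma~\ref{lem:jensen} gives $\rho_\phi(c\nabla u)\lesssim1$. Estimate \eqref{eq:attains} holds for $u$ with the same
proof, so $\Tr u=f$. The claim follows from Theorem~\ref{thm:double} and Corollary~\ref{cor:poincare}.

For (2), suppose that $F:=\{x\in\Gamma\mid\phi'_\infty(x)\le L\}$ has positive measure for some $L<\infty$.
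Choose $x_Q\in F$ whenever $Q$ meets $F$. If $f\in L^1(\Gamma)$ vanishes outside $F$, then $\delta_f(Q)=0$ for
all other cubes. Since $\phi(x,t)\le Lt$ in $F$, \eqref{eq:telescope} yields
\[
\rho_{\Gamma,\phi}(f)\le L\sum_{Q\in\cD}|Q|\,\delta_f(Q)\le2^nL\,\|f\|_{L^1(\Gamma)}.
\]
So $L^1(F)\hookrightarrow\Tr W^{1,\phi}$ by Theorem~\ref{thm:main}, and Lemma~\ref{lem:peetre} rules out linear extension.
\end{proof}

\subsection*{Variable exponent growth}

Let $p:\overline\Omega\to[1,\infty)$ be $\log$-H\"older continuous, i.e.\
$|p(x)-p(y)|\log(e+\frac1{|x-y|})\lesssim1$. Then $p^+:=\max p<\infty$, and $r^{p(x)}\approx r^{p(y)}$ when
$|x-y|\lesssim r\lesssim1$. We show that the necessary condition of Proposition~\ref{prop:linear} is sufficient for
$\phi(x,t)=t^{p(x)}$. We average $f$ only at the scales $r$ where $r^{1-p(x)}$ doubles. Scales of this kind also appear
for weighted $W^{1,1}$-spaces, cf.\ \cite{Tyu15,Tyu_pp}.

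Denote $\Delta_W:=\Gamma(x_W,\ell(W))$ and $F:=\{x\in\Gamma\mid p(x)=1\}$, and assume for now that $\sigma(F)=0$.
Choose $C_0=C_0(n)$ such that
\[
|x-x_W|+|x-x_{W'}|\le C_0\min\{\ell(W),\ell(W')\}
\quad\text{for }W'\sim W\text{ and }x\in\Delta_W,
\]
and let $K:=2(C_0+1)$. For $x\in\Gamma$, we set $r_0(x):=2$ and
\[
r_j(x):=\min_{y\in\Gamma}\Big(2^{-\frac j{p(y)-1}}+\frac{|x-y|}{4K}\Big),\qquad j\ge1,
\]
where the first term is $0$ for $y\in F$. The functions $r_j$ are $\frac1{4K}$-Lipschitz, positive outside $F$ and
decreasing in $j$, and $r_j\le2^{1-j/(p^+-1)}$. Moreover,
\begin{equation}\label{eq:scales}
r_j(x)^{p(x)-1}\approx2^{-j}\quad\text{for }x\in\Gamma\setminus F\text{ and }j\ge0.
\end{equation}
This is clear for $j=0$. For $j\ge1$, the upper bound follows by testing with $y=x$. If $y$ attains the minimum, then
$|x-y|\le4Kr_j(x)$, and so $r_j(x)^{p(x)-1}\approx r_j(x)^{p(y)-1}\ge2^{-j}$.

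\begin{lem}\label{lem:blocks}
Let $\sigma(F)=0$ and $f=\Tr v$, where $\int_\Omega|\nabla v|^{p(z)}\,dz\le1$. Then
\[
\sum_{j\ge0}2^j\int_\Gamma D_j(x)^{p(x)}\,d\sigma\lesssim1,
\quad\text{where }D_j(x):=\fint_{\Gamma(x,Kr_j(x))}|f(y)-f(x)|\,d\sigma(y).
\]
\end{lem}

\begin{proof}
Since a Lipschitz domain is uniform, distinct points $x,y\in\Gamma$ can be joined in $\Omega$ by a curve of length
at most $C|x-y|$ on which $\dist(z,\Gamma)\gtrsim\min\{|z-x|,|z-y|\}$. Thus there is $\lambda\ge1$ such that every Whitney cube $W$
meeting the curve satisfies $\ell(W)\le\lambda|x-y|$ and $\min\{|x-x_W|,|y-x_W|\}\le\lambda\ell(W)$.
Let $g_k(x)$ be the sum of $\langle|\nabla v|\rangle_{W^*}$ over the boundedly many cubes with $k(W)=k$ and
$|x-x_W|\le\lambda2^{-k}$. Adding up \eqref{eq:neighbors} along the curve and using \eqref{eq:trace}, we obtain for a.e.\ $x$ and $y$ that
\[
|f(x)-f(y)|\lesssim\sum_{2^{-k}\le\lambda|x-y|}2^{-k}\big(g_k(x)+g_k(y)\big).
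\]
In $\Gamma(x,Kr_j(x))$ we have $\frac34r_j(x)\le r_j\le\frac54r_j(x)$. With $L:=2K\lambda$ it follows that
\begin{equation}\label{eq:DH}
D_j(x)\lesssim H_j(x)+\fint_{\Gamma(x,Kr_j(x))}H_j\,d\sigma,
\quad\text{where }H_j(x):=\sum_{2^{-k}\le Lr_j(x)}2^{-k}g_k(x).
\end{equation}

Fix $x\in\Gamma\setminus F$ and abbreviate $p=p(x)$. Let $a_i$ be the sum of $2^{-k}g_k(x)^p$ over the indices with
$Lr_{i+1}(x)<2^{-k}\le Lr_i(x)$. By H\"older's inequality in each such block and \eqref{eq:scales},
\[
2^{j/p}H_j(x)\lesssim2^{j/p}\sum_{i\ge j}r_i(x)^{1-1/p}a_i^{1/p}\lesssim\sum_{i\ge j}2^{(j-i)/p^+}a_i^{1/p}.
\]
Young's convolution inequality in $\ell^p$ gives $\sum_j2^jH_j(x)^p\lesssim\sum_ia_i$, uniformly for $p\in(1,p^+]$.
We integrate this and apply Lemma~\ref{lem:jensen} to the averages in $g_k$:
\begin{equation}\label{eq:H}
\begin{split}
\sum_j2^j\int_\Gamma H_j^{p(x)}\,d\sigma&\lesssim\sum_k2^{-k}\int_\Gamma g_k^{p(x)}\,d\sigma\\
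&\lesssim\sum_W\int_{W^*}\big(|\nabla v|^{p(z)}+1\big)\,dz\lesssim1.
\end{split}
\end{equation}

It remains to estimate the average in \eqref{eq:DH}. Let $r:=r_j(x)$ and $\Delta:=\Gamma(x,Kr)$.
By \eqref{eq:scales} and \eqref{eq:H},
\[
\fint_\Delta\Big(\frac{H_j}r\Big)^{p(y)}d\sigma\approx r^{-p(x)}\fint_\Delta H_j^{p(y)}\,d\sigma
\lesssim r^{-n}2^j\int_\Gamma H_j^{p(y)}\,d\sigma\lesssim r^{-n}.
\]
So Lemma~\ref{lem:jensen} applies to $H_j/r$ and gives
\[
2^j\Big(\fint_\Delta H_j\,d\sigma\Big)^{p(x)}\lesssim2^j\fint_\Delta H_j^{p(y)}\,d\sigma+2^jr^{p(x)}.
\]
We integrate over $x$ and sum over $j$. Since $r_j\approx r$ in $\Delta$, the first term is controlled by
Fubini's Theorem and \eqref{eq:H}. The second term is comparable to $r_j(x)$, which decays geometrically in $j$.
\end{proof}

\begin{thm}\label{thm:varexp}
Let $p:\overline\Omega\to[1,\infty)$ be $\log$-H\"older continuous. Then $\phi(x,t):=t^{p(x)}$ admits linear extension if and only if
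$p>1$ almost everywhere on $\Gamma$.
\end{thm}

\begin{proof}
Necessity follows from Proposition~\ref{prop:linear}(2), so we assume that $\sigma(F)=0$.
Let $j(W)$ be the largest $j$ with $r_j(x_W)\ge\ell(W)$, and set $r_W:=r_{j(W)}(x_W)$. Let $\eta_W$ be the function
$y\mapsto\max\{1-|y-x_W|/r_W,0\}$ divided by its integral over $\Gamma$. We define the linear operator
\[
Rf:=\sum_{W\in\cW}b_W\psi_W,\quad\text{where }b_W:=\int_\Gamma f\eta_W\,d\sigma.
\]
Let $f$ be as in Lemma~\ref{lem:blocks}. By Corollary~\ref{cor:poincare}, it suffices to prove that
$\|\nabla Rf\|_\phi\lesssim1$ and $\Tr Rf=f$.

Fix $W\sim W'$ and $x\in\Delta_W\setminus F$. We name the two cubes $W_1$ and $W_2$ so that $j_1:=j(W_1)\le j(W_2)=:j_2$.
For $i\in\{1,2\}$, the choice of $K$ and $\ell(W_i)\le r_{W_i}$ give
$\frac34r_{W_i}\le r_{j_i}(x)\le\frac54r_{W_i}$. Hence $\eta_{W_i}$ vanishes outside $\Gamma(x,Kr_{j_i}(x))$, and
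$|b_{W_i}-f(x)|\lesssim D_{j_i}(x)$. Note also that $\ell(W)\lesssim r_{j_2}(x)$. We claim that
\begin{equation}\label{eq:jump}
j_2-j_1\le m\quad\text{and}\quad
\frac{|b_W-b_{W'}|}{\ell(W)}\lesssim\frac{D_{j_1}(x)+D_{j_2}(x)}{r_{j_2}(x)}
\end{equation}
for a constant $m$. If $j_1=j_2$, then the centers and radii of the two kernels differ by at most $C\ell(W)$. So
$|\eta_W-\eta_{W'}|\lesssim\ell(W)r_{j_2}(x)^{-n}$, and \eqref{eq:jump} follows since $\eta_W-\eta_{W'}$ has integral zero.
If $j_1<j_2$, then $r_{j_1+1}(x_{W_1})<\ell(W_1)$, so that
\[
\ell(W)\lesssim r_{j_2}(x)\le r_{j_1+1}(x)\le\tfrac54\ell(W_1)\lesssim\ell(W).
\]
This gives the second part of \eqref{eq:jump} and, by \eqref{eq:scales}, also the first.

Let $h_W:=\sup_W|\nabla Rf|$. For given $x$ and $j$, the sum of $\ell(W)$ over cubes with $x\in\Delta_W$ and
$\ell(W)\lesssim r_j(x)$ is at most $Cr_j(x)$. Therefore \eqref{eq:gradient}, \eqref{eq:jump}, \eqref{eq:scales} and
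Lemma~\ref{lem:blocks} yield
\[
\sum_W\ell(W)\int_{\Delta_W}h_W^{p(x)}\,d\sigma
\lesssim\sum_{i\ge0}\sum_{j=i}^{i+m}\int_\Gamma r_j^{1-p(x)}D_i^{p(x)}\,d\sigma\lesssim1.
\]
In particular, Lemma~\ref{lem:jensen} gives $h_W^{p(z)}\lesssim\fint_{\Delta_W}h_W^{p(x)}\,d\sigma+1$ for $z\in W$.
Integrating over $W$ and summing, we obtain $\|\nabla Rf\|_\phi\lesssim1$. As $\Omega$ is a Lipschitz domain, it follows that
$Rf\in W^{1,1}(\Omega)$.

Let $x\in\Gamma\setminus F$ be a Lebesgue point of $f$ at which \eqref{eq:trace} holds for $Rf$. Consider
Whitney cubes $W$ with $\ell(W)\to0$ and $|x-x_W|\lesssim\ell(W)$, and let $W'\sim W$. Since $r_j(x)>0$ for every $j$,
we have $j(W')\to\infty$. Thus $r_{W'}\to0$ and $|x-x_{W'}|\lesssim r_{W'}$, so that $b_{W'}\to f(x)$.
Consequently $\Tr Rf(x)=\lim\langle Rf\rangle_W=f(x)$. Since $\sigma(F)=0$, this completes the proof.
\end{proof}

\subsection*{Double phase growth}

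If the lower exponent is greater than $1$, then Proposition~\ref{prop:linear}(1) applies. When it equals $1$, one zero of the
coefficient on the boundary is already an obstruction.

\begin{thm}\label{thm:dp}
Let $0\le a\in C^{0,\alpha}(\overline\Omega)$ and $1<q\le1+\frac\alpha n$. Then $\phi(x,t):=t+a(x)t^q$ admits linear extension if and
only if $a>0$ everywhere on $\Gamma$.
\end{thm}

\begin{proof}
If $a>0$ on $\Gamma$, then $\Tr W^{1,\phi}\hookrightarrow\Tr W^{1,q}$ by Theorem~\ref{thm:main}. Since
$W^{1,q}(\Omega)\hookrightarrow W^{1,\phi}(\Omega)$, we can use the linear extension for $t^q$.

Suppose then that $a$ has a zero on $\Gamma$ and that $R$ is a bounded linear right inverse of the trace.
By Proposition~\ref{prop:linear}(2), $a>0$ almost everywhere on $\Gamma$. So there are points $x_i\in\Gamma$ with
$0<a(x_{i+1})<\frac14a(x_i)$ and $a(x_1)\le1$. Let $s_i:=c\,a(x_i)^{1/(n(q-1))}$. Since $n(q-1)\le\alpha$, for small $c$ we have
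$\frac12a(x_i)\le a\le2a(x_i)$ in $\overline\Omega\cap B(x_i,s_i)$. Thus these sets are disjoint, and
$a\approx s_i^{n(q-1)}$ in the $i$th one.

Let $Z:=(-1,1)^{n-1}\times(0,1)$ and $D:=(-1,1)^{n-1}\times\{0\}$. By flattening the boundary, we find maps $\Lambda_i$ from $Z\cup D$ onto
relatively open subsets of $\overline\Omega\cap B(x_i,s_i)$ such that $\Lambda_i(Z)\subset\Omega$, $\Lambda_i(D)\subset\Gamma$ and the maps
$\Lambda_i/s_i$ are uniformly bi-Lipschitz. For $P_iu:=s_i^{n-1}u\circ\Lambda_i$, a change of variables gives
\begin{equation}\label{eq:scaling}
\int_Z|\nabla P_iu|\,dz\approx\int_{\Lambda_i(Z)}|\nabla u|\,dz
\quad\text{and}\quad
\int_Z|\nabla P_iu|^q\,dz\approx\int_{\Lambda_i(Z)}a|\nabla u|^q\,dz.
\end{equation}

Let $f$ be a Lipschitz function with compact support in $D$. We set $f_i:=s_i^{1-n}f\circ\Lambda_i^{-1}$ in $\Lambda_i(D)$ and $f_i:=0$
elsewhere on $\Gamma$. For small $\theta>0$, the function $v(z',z_n):=f(z')\max\{1-z_n/\theta,0\}$ satisfies
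$\|\nabla v\|_{L^1(Z)}\le2\|f\|_{L^1(D)}$. The functions $s_i^{1-n}v\circ\Lambda_i^{-1}$, extended by zero, are extensions of $f_i$ with disjoint
supports. Since $\|g\|_\phi\approx\|g\|_1+\|a^{1/q}g\|_q$, Corollary~\ref{cor:poincare} and \eqref{eq:scaling} imply that
\[
\Big\|\sum_{j=1}^N\epsilon_jf_j\Big\|_{\Tr W^{1,\phi}}\lesssim N\|f\|_{L^1(D)}+N^{1/q}\|\nabla v\|_{L^q(Z)}
\]
for all signs $\epsilon_j\in\{-1,1\}$. In the same way we see that $(f_i)$ is bounded in $\Tr W^{1,\phi}$.

Define $R_if:=P_iRf_i$. The trace of $R_if$ on $D$ is $f$, so by \eqref{eq:scaling} the sequence $(R_if)$ is bounded in $W^{1,q}(Z)$.
For $i\le N$, the function $R_if$ is the mean of $\epsilon_iP_iR(\sum_{j\le N}\epsilon_jf_j)$ over all choices of signs.
As the sets $\Lambda_i(Z)$ are disjoint, \eqref{eq:scaling} yields
\[
\frac1N\sum_{i=1}^N\|\nabla R_if\|_{L^1(Z)}\lesssim\|f\|_{L^1(D)}+N^{\frac1q-1}\|\nabla v\|_{L^q(Z)}.
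\]
Let $R_\infty f$ be the weak limit in $W^{1,q}(Z)$ of $\frac1N\sum_{i\le N}R_if$ along a fixed free ultrafilter.
Then $R_\infty$ is linear, the trace of $R_\infty f$ on $D$ is $f$, and
$\|\nabla R_\infty f\|_{L^1(Z)}\lesssim\|f\|_{L^1(D)}$ by weak lower semicontinuity. By the Poincar\'e inequality and density,
$R_\infty$ extends to a bounded operator from $L^1(D)$ to $W^{1,1}(Z)$ with the same trace property.
This contradicts Lemma~\ref{lem:peetre} in the Lipschitz domain $Z$.
\end{proof}

\begin{rem}
Let $x_0\in\Gamma$. The energies $t^{1+|x-x_0|}$ and $t+|x-x_0|\,t^{1+1/n}$ have the same recession function, but only the first one
admits linear extension. Thus neither implication in Proposition~\ref{prop:linear} can be reversed. We do not know a
criterion for linear extension which covers every $\phi$ satisfying (A0) and (A1).
\end{rem}

\end{document}
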